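\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{On the classification of mixed graphs\\ with defect or excess one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An almost Moore mixed graph of diameter two has undirected degree $r\geq 1$, directed degree $z\geq 1$ and order $(r+z)^2+z$, one less than the Moore bound. A single example without digons is known, of order $10$, and it has been an open problem whether there is another. Likewise, the only known mixed graph with excess one has order $12$. In both problems the known necessary conditions leave infinitely many pairs $(r,z)$ undecided.

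In this paper we prove that these two examples are the only ones. We compute the traces of the adjacency matrix multiplied by the powers of the permutation of repeats (or outliers), and deduce that, in the absence of self-repeats, one prime divides all the cycle lengths of this permutation. Reducing modulo that prime then forces $(r,z)=(2,1)$. We also determine what happens when digons, and hence self-repeats, are allowed. Together with known results for larger diameter, it follows that there are exactly four almost Moore mixed graphs without digons and exactly one mixed graph with excess one.
\end{abstract}

\section{Introduction}

A mixed graph has both edges and arcs. If its undirected degrees are at most $r$, its directed out-degrees are at most $z$ and its diameter is $k$, then its order is at most the mixed Moore bound $M(r,z,k)$ of \cite{revised}. For $k=2$ this is
$$
M(r,z,2)=(r+z)^2+z+1.
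$$
The same number is a lower bound for the order of a $k$-geodetic mixed graph whose degrees are at least $r$ and $z$. For $r,z\geq 1$ and $k\geq 2$, equality requires $k=2$ (Nguyen et al.\ \cite{NMG}) and that $4r-3$ be a square (Bos\'ak \cite{Bosak}). The next question is which mixed graphs miss the bound by one vertex. Those below the bound have defect one and are called almost Moore mixed graphs, and those above it have excess one. We refer to \cite{survey} for the background on the degree/diameter problem.

When only one kind of link is present, this question has been answered. Undirected graphs with defect or excess one are cycles \cite{BI,Brown,EFH}. Almost Moore digraphs of diameter two were classified by Gimbert \cite{Gimbert}, and Kaur and Kumar \cite{KK} have recently excluded all larger diameters. Filipovski et al.\ \cite{FMMT} have excluded digraphs with excess one. Mixed graphs with $k\geq 3$ are understood as well. Tuite and Erskine \cite{TE22} proved that none has excess one, and Shallcross \cite{Sh} proved that the only ones with defect one are the three graphs of order $10$ found by Dalf\'o et al.\ \cite{DFL18}.

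What remains is the mixed case with $k=2$. For defect one, L\'opez and Miret \cite{LM} gave an example with $(r,z)=(2,1)$, which Buset et al.\ \cite{BLM} proved to be unique for these degrees. It is also shown in \cite{LM} that $r$ must be even and that either $r=2$, or $4r+1=c^2$ with $c\mid(4z+1)(4z-7)$, or $4r-7=c^2$ with $c\mid(16z^2+40z-23)$. Infinitely many pairs pass this test. Dalf\'o et al.\ \cite{DFL22} present a characterisation for diameters two and three, but the existence of a second example of diameter two is still posed as an open problem in the later paper \cite{Sh}. For excess one, Tuite and Erskine found the unique example with $(r,z)=(2,1)$ in \cite{TE19}, and gave conditions of the same type in \cite{TE22}. Again infinitely many pairs survive.

In this paper we settle both problems, by proving that no pair other than $(2,1)$ occurs (Theorems \ref{thm:excess} and \ref{thm:defect}). This refers to the convention of \cite{Sh}, under which two opposite arcs are not allowed. If they are allowed, we show that the only additional graphs are one of order $10$ and those obtained from a Moore graph by turning a perfect matching into pairs of opposite arcs (Theorem \ref{thm:self}).

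Our starting point is the method used by Messegu\'e, Miret and Sillasen \cite{MMS} for almost Moore digraphs with self-repeats. They restrict the cycle structure of the permutation of repeats by means of the vertices fixed by its powers. They also use the traces of $\PP^j\A^{\ell}$, where $\PP$ is the matrix of that permutation and $\A$ is the adjacency matrix, to isolate the part of the spectrum on which $\PP$ acts trivially. (Traces of this kind go back to Higman's work on Moore graphs, see \cite{Cameron}.) In \cite{MMS} these traces vanish because the diameter is large. For diameter two they need not vanish, but we can compute them, and they turn out to be so large that every nontrivial power of odd order acts without fixed vertices. This allows us to compare two eigenspaces of $\PP$ modulo a prime, and the comparison eliminates the pairs left by \cite{LM,TE22}. This last step is elementary, but it is related in spirit to Ishida's use of Brauer quotients for the Moore graph of degree $57$ \cite{Ishida}.

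\section{Mixed graphs with defect or excess one}

A {\em mixed graph} $G$ consists of a finite vertex set $V$, a set of {\em edges} (unordered pairs of distinct vertices) and a set of {\em arcs} (ordered pairs of distinct vertices), such that no two vertices are joined by both an edge and an arc. A {\em digon} is a pair of opposite arcs. We write $u\sim v$ if $\{u,v\}$ is an edge. We write $u\to v$ if either $u\sim v$ or $(u,v)$ is an arc, and then call $v$ an {\em out-neighbour} of $u$ and $u$ an {\em in-neighbour} of $v$. A walk $u_0\to u_1\to\cdots\to u_\ell$ is {\em non-backtracking} if it has no subwalk $u\sim w\sim u$. The mixed graph is {\em $k$-geodetic} if, for all $u,v\in V$, equal or not, there is at most one non-backtracking walk of length $\leq k$ from $u$ to $v$.

Throughout, $r,z\geq 1$ and $k\geq 2$. An {\em $(r,z,k;-1)$-graph} is a mixed graph of diameter $k$ and order $M(r,z,k)-1$ in which every vertex is on at most $r$ edges and is the tail of at most $z$ arcs. An {\em $(r,z,k;+1)$-graph} is a $k$-geodetic mixed graph of order $M(r,z,k)+1$ in which every vertex is on at least $r$ edges and is the tail of at least $z$ arcs. We need the following result, in which digons are allowed.

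\begin{proposition}[Tuite and Erskine \cite{TE19}]
\label{prop:regular}
Every $(r,z,2;\pm1)$-graph is totally regular, that is, each vertex is on exactly $r$ edges, is the tail of exactly $z$ arcs and is the head of exactly $z$ arcs.
\end{proposition}

From now on $G$ is an $(r,z,2;\eps)$-graph with $\eps=\pm 1$, and
$$
d=r+z,\qquad n=|V|=d^2+z+1+\eps .
$$
Note that $n\equiv r \pmod 2$, while $nr$ is twice the number of edges. Hence $r$ is even, so $r\geq 2$ and $d\geq 3$.

Let $\A$ be the $(0,1)$-matrix of the relation $\to$. All its row and column sums equal $d$. The matrix $\I+\A+\A^2-r\I$ counts the non-backtracking walks of length $\leq 2$, and its row and column sums equal $n-\eps$. Its entries are at least $1$ if $\eps=-1$, and at most $1$ if $\eps=1$. Therefore
\begin{equation}
\label{eq:main}
\A^2+\A-(r-1)\I=\J-\eps\PP,
\end{equation}
where $\J$ is the all-one matrix and $\PP$ is a permutation matrix. Let $\sigma$ be the permutation of $V$ such that $\PP_{uv}=1$ exactly when $v=\sigma(u)$. The vertex $\sigma(u)$ is the {\em repeat} of $u$ if $\eps=-1$, and the {\em outlier} of $u$ if $\eps=1$. By (\ref{eq:main}), $\PP$ commutes with $\A$, so $\sigma$ preserves the relation $\to$. Another consequence of (\ref{eq:main}) will be used often:
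\begin{itemize}
\item[$(*)$] if there are two walks of length $\leq 2$ from $u$ to $v$, then $v\in\{u,\sigma(u)\}$.
\end{itemize}

Let $F$ be the set of vertices fixed by $\sigma$. If $\eps=1$, the diagonal of (\ref{eq:main}) shows that $F=\emptyset$ and that $G$ has no digons. If $\eps=-1$, it shows that each vertex of $F$ is on exactly one digon and that no other vertex is on a digon. The elements of $F$ are called {\em self-repeats}. Thus the digons form a perfect matching of $F$, and $\sigma$ is an automorphism of $G$.

For $j\in\mathbb Z$ we consider the $\sigma$-invariant sets
$$
R_j=\{v\in V\mid v\to\sigma^j(v)\},
$$
which are the analogues of the sets $R_{\ell,j}$ of \cite{MMS} for $\ell=1$. Put $R=R_1$. Since there are no loops, $R$ is disjoint from $F$. We also put
$$
S=V\setminus(F\cup R),\qquad \nu=|F|,\qquad s=|S|=n-\nu-|R|.
$$

\begin{lemma}
\label{lem:square}
\begin{itemize}
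\item[i)] A vertex has at most two out-neighbours in its own cycle of $\sigma$.
\item[ii)] If $v,w\in R$ and $v\to w$, then $w\in\{\sigma(v),\sigma^{-1}(v)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
i) If $\sigma^i(v)$ and $\sigma^j(v)$ are distinct out-neighbours of $v$, then each of them has $\sigma^{i+j}(v)$ as an out-neighbour. So $\sigma^{i+j}(v)\in\{v,\sigma(v)\}$ by $(*)$. Three distinct out-neighbours $\sigma^i(v),\sigma^j(v),\sigma^l(v)$ would thus give three distinct elements $\sigma^{i+j}(v),\sigma^{i+l}(v),\sigma^{j+l}(v)$ of $\{v,\sigma(v)\}$.

ii) If $w\neq\sigma(v)$, the walks $v\to w\to\sigma(w)$ and $v\to\sigma(v)\to\sigma(w)$ are distinct. As $w\neq v$, property $(*)$ gives $\sigma(w)=v$.
\end{proof}

\subsection{The examples with $(r,z)=(2,1)$}

Let $\phi$ be a permutation of $\mathbb Z_5$ of the form $\phi(i)=\pm i+b$. Define $G_\phi$ on the vertices $x_i,y_i$, $i\in\mathbb Z_5$, by taking
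$$
\text{the edges } x_i\sim x_{i+1},\ y_i\sim y_{i+2}\qquad\text{and the arcs } (x_i,y_i),\ (y_i,x_{\phi(i)}).
$$
In at most two steps $x_i$ reaches its own pentagon and $y_i,y_{i\pm1},y_{i\pm2}$, and $y_i$ reaches its own pentagon and $x_{\phi(i)},x_{\phi(i)\pm1},x_{\phi(i)\pm2}$. So $G_\phi$ is a $(2,1,2;-1)$-graph. We call it $G_{10}$ when $\phi(i)=i+1$, in which case it has no digons, and $G'_{10}$ when $\phi(i)=-i$, in which case it has one digon.

Let $G_{12}$ have vertex set $\mathbb Z_{12}$, edges $i\sim i+1$ and arcs $(i,\,i+4(-1)^i)$. It is a $(2,1,2;+1)$-graph with $\sigma(i)=i+6$.

\begin{proposition}[\cite{BLM,TE19}]
\label{prop:unique}
Up to isomorphism, $G_{10}$ is the only $(2,1,2;-1)$-graph without digons, and $G_{12}$ is the only $(2,1,2;+1)$-graph.
\end{proposition}

\subsection{The polynomials $q_\zeta$}

For a root of unity $\zeta$, equation (\ref{eq:main}) leads to the polynomial
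$$
q_\zeta(x)=x^2+x-(r-1)+\eps\zeta ,
$$
whose discriminant $4r-3-4\eps\zeta$ is nonzero. The irreducibility of these polynomials, stated in terms of $\Phi_i(x^2+x-(r-1))$, is the basis of the conditions in \cite{LM}. We include a short proof of what we need.

\begin{lemma}
\label{lem:irred}
If $\zeta\neq\pm1$, then $q_\zeta(x)$ is irreducible over $\mathbb Q(\zeta)$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\in\mathbb Q(\zeta)$ is a root. It is an algebraic integer, so $\lambda\in\mathbb Z[\zeta]$. Subtracting from $q_\zeta(\lambda)=0$ its complex conjugate, we get
$$
(\lambda-\bar\lambda)(\lambda+\bar\lambda+1)=-\eps(\zeta-\zeta^{-1}).
$$
The nonzero element $\zeta-\zeta^{-1}$ divides every $\zeta^i-\zeta^{-i}$ in $\mathbb Z[\zeta]$, so it divides $\lambda-\bar\lambda$. Hence $\eta=\lambda+\bar\lambda+1$ is a unit. On the other hand $\eta=\re(2\lambda+1)$, and so
$$
\eta^2\geq\re\big((2\lambda+1)^2\big)=4r-3-4\eps\re\zeta>4r-7\geq 1 .
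$$
The automorphisms of $\mathbb Q(\zeta)$ commute with complex conjugation, so the same inequality holds for every conjugate of $\eta$. Then the norm of $\eta$ is not $\pm1$, a contradiction.
\end{proof}

\section{The subgraph induced by the self-repeats}

In this section we assume that $\eps=-1$ and $\emptyset\neq F\neq V$. Its results are needed only for graphs with digons. As in \cite{MMS}, the key fact is that the fixed vertices are closed under short walks. Indeed, if $x,y\in F$ are distinct, then by $(*)$ there is just one walk of length $\leq2$ from $x$ to $y$. This walk is fixed by $\sigma$, so it lies in $F$. We deduce that $F$ satisfies the equation of a mixed Moore graph. The regularity below is an instance of a theorem of Bos\'ak \cite{Bosak}, but we prove it directly.

\begin{proposition}
\label{prop:fixed}
Let $\B$ be the principal submatrix of $\A$ indexed by $F$. There are integers $1\leq d'<d$ and $1\leq r'\leq r+1$ such that all row and column sums of $\B$ equal $d'$ and
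$$
\B^2+\B-(r'-1)\I=\J,\qquad \nu=d'^2+d'-r'+1 .
$$
\end{proposition}

\begin{proof}
For $x\in F$, let $d^+_x$ and $d^-_x$ be the row and column sums of $\B$ at $x$, and let $r_x$ be the number of $y\in F$ with $x\to y\to x$. Since $x$ is on one digon and $r$ edges, $1\leq r_x\leq r+1$. By the remark above, $\I+\B+\B^2=\J+\D$, where $\D$ is diagonal with entries $r_x$. Thus $\B$ commutes with $\J+\D$, which means that
\begin{equation}
\label{eq:commute}
d^+_x-d^-_y=\B_{xy}(r_x-r_y),\qquad x,y\in F.
\end{equation}
In particular $d^+_x=d^-_x$.

Suppose that this degree is not constant. Let $F_1$ be the set where it takes one of its values, and $F_2=F\setminus F_1$. By (\ref{eq:commute}), $x\to y\to x$ for all $x\in F_1$ and $y\in F_2$. By the uniqueness of short walks, one of the two parts is a single vertex and the other contains no edge or arc. Since the digons form a perfect matching of $F$, we get $\nu=2$. But then both degrees equal $1$, a contradiction.

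So the degree is a constant $d'\geq1$, and $d'<d$ because $G$ is strongly connected and $F\neq V$. Now (\ref{eq:commute}) gives $r_x=r_y$ whenever $x\to y$, so $r_x$ is a constant $r'$. The value of $\nu$ is obtained by taking row sums.
\end{proof}

On the vectors with coordinate sum zero, the eigenvalues of $\B$ are $(-1\pm c')/2$, where $c'^2=4r'-3$. Let $e'$ be the multiplicity of $(-1+c')/2$ on this space minus that of $(-1-c')/2$. From $\Tr(\B)=0$ we obtain
\begin{equation}
\label{eq:traceB}
c'e'=\nu-2d'-1 .
\end{equation}
The right-hand side is nonzero because $\nu$ is even. Hence $c'$ is an odd integer, and we choose its sign so that $c'\equiv1\pmod 4$. Then $(-1+c')/2$ is even and $(-1-c')/2$ is odd.

\begin{lemma}
\label{lem:S}
We have $s\geq 2(d-d')$ and $s\geq\nu(r+1-r')$.
\end{lemma}

\begin{proof}
Let $x\in F$, $v\notin F$ and $x\to v$. Then $x\to\sigma(v)$ as well, so $v\notin R$ by $(*)$. Thus all the out-neighbours of $x$ outside $F$ belong to $S$.

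Each end of a digon has $d-d'$ such out-neighbours, and by $(*)$ the two ends have none in common. This is the first inequality. Moreover, each vertex of $F$ is joined by edges to exactly $r+1-r'$ vertices outside $F$. None of these is joined by edges to two vertices of $F$, since short walks between distinct vertices of $F$ stay in $F$. This is the second inequality.
\end{proof}

\section{Matrix approach}

We return to an arbitrary $(r,z,2;\eps)$-graph. For a root of unity $\zeta$, let
$$
W_\zeta=\{f\in\mathbb C^V\mid f(\sigma(v))=\zeta f(v)\text{ for all }v\in V\}
$$
be the corresponding eigenspace of $\PP$, and let $m_\zeta\geq0$ be its dimension. These spaces are invariant under $\A$ and their direct sum is $\mathbb C^V$.

Choose a vertex $v_O$ in each cycle $O$ of $\sigma$. If $\zeta^{|O|}=1$, consider the function that takes the value $\zeta^i$ at $\sigma^i(v_O)$ and vanishes outside $O$. These functions form a basis of $W_\zeta$. In particular, $m_1$ is the number of cycles of $\sigma$ and $m_{-1}$ is the number of cycles of even length. In this basis, $\A$ acts on $W_\zeta$ by the matrix $\A_\zeta$ with entries
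\begin{equation}
\label{eq:entries}
(\A_\zeta)_{OO'}=\sum_{\substack{0\leq i<|O'|\\ v_O\to\sigma^i(v_{O'})}}\zeta^i\ \in\ \mathbb Z[\zeta].
\end{equation}

If $\zeta\neq1$, then $\J$ vanishes on $W_\zeta$, so $q_\zeta(\A_\zeta)=0$ by (\ref{eq:main}). By Lemma \ref{lem:irred},
\begin{equation}
\label{eq:charzeta}
\det(x\I-\A_\zeta)=q_\zeta(x)^{m_\zeta/2}\quad\text{and}\quad\Tr(\A_\zeta)=-\frac{m_\zeta}{2}\qquad\text{for }\zeta\neq\pm1 .
\end{equation}
The space $W_1$ is the direct sum of the constant functions, on which $\A$ has eigenvalue $d$, and the $\A$-invariant subspace $W_1^0$ of functions with sum zero, on which $q_1(\A)$ vanishes.

For $\zeta=\pm1$, fix a square root $c_\zeta$ of the odd integer $4r-3-4\eps\zeta$, choosing $c_\zeta\equiv1\pmod4$ if it is an integer. Let $e_\zeta$ be the multiplicity of the eigenvalue $(-1+c_\zeta)/2$ minus that of $(-1-c_\zeta)/2$, for $\A$ acting on $W_1^0$ if $\zeta=1$ and on $W_{-1}$ if $\zeta=-1$. There are two possibilities:
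\begin{itemize}
\item $c_\zeta$ is irrational, and then $e_\zeta=0$ because $\A_\zeta$ is an integer matrix;
\item $c_\zeta$ is an integer, and then $e_\zeta$ is the number of even eigenvalues minus the number of odd eigenvalues on that space.
\end{itemize}
In either case
\begin{equation}
\label{eq:tracepm}
\Tr(\A_1)=d+\frac{c_1e_1-(m_1-1)}{2},\qquad \Tr(\A_{-1})=\frac{c_{-1}e_{-1}-m_{-1}}{2}.
\end{equation}

\subsection{The traces of $\PP^{-j}\A$}

Let $\nu_j$ be the number of vertices fixed by $\sigma^j$, so that $\nu_0=n$ and $\nu_1=\nu$.

\begin{proposition}
\label{prop:trace}
For every integer $j$,
\begin{equation}
\label{eq:Rj}
2|R_j|+\nu_j=\begin{cases} n & \text{if $j$ is even},\\ 2|R|+\nu & \text{if $j$ is odd}.\end{cases}
\end{equation}
Moreover,
\begin{equation}
\label{eq:ce}
c_1e_1=\frac{n+\nu}{2}+|R|-2d-1,\qquad c_{-1}e_{-1}=\frac{n-\nu}{2}-|R| .
\end{equation}
\end{proposition}

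\begin{proof}
We have
$$
|R_j|=\Tr(\PP^{-j}\A)=\sum_\zeta\zeta^{-j}\Tr(\A_\zeta),\qquad
\nu_j=\Tr(\PP^{-j})=\sum_\zeta\zeta^{-j}m_\zeta .
$$
By (\ref{eq:charzeta}), the terms with $\zeta\neq\pm1$ cancel in $2|R_j|+\nu_j$. By (\ref{eq:tracepm}), what is left is
$$
2|R_j|+\nu_j=2d+1+c_1e_1+(-1)^jc_{-1}e_{-1}.
$$
This depends only on the parity of $j$. Since $R_0=\emptyset$, we obtain (\ref{eq:Rj}). Adding and subtracting the cases $j=0$ and $j=1$ gives (\ref{eq:ce}).
\end{proof}

\begin{corollary}
\label{cor:large}
If $r>2$, then $c_1$ is an integer and
$$
e_{-1}=0,\qquad |R|=s=\frac{n-\nu}{2},\qquad c_1e_1=n-2d-1>\frac n2>2d+1 .
$$
\end{corollary}

\begin{proof}
As $r$ is even, $d\geq5$ and $n\geq d^2+1>4d+2$. By (\ref{eq:ce}), $c_1e_1$ is then a positive rational number, so $c_1$ is an integer. The numbers $c_1^2$ and $c_{-1}^2$ are $4r+1$ and $4r-7$ in some order, and the only squares that differ by $8$ are $9$ and $1$. Hence $c_{-1}$ is irrational and $e_{-1}=0$. The rest follows from (\ref{eq:ce}).
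\end{proof}

\begin{corollary}
\label{cor:two}
If $r=2$ and $\eps=-1$, then $n=(d-1)(d+2)$ and
$$
e_{-1}-3e_1=n-2d-1,\qquad 3(e_{-1}-e_1)=2s+\nu-2d-1 .
$$
\end{corollary}

\begin{proof}
Substitute $c_1=-3$, $c_{-1}=1$ and $|R|=n-\nu-s$ in (\ref{eq:ce}).
\end{proof}

\section{Permutation cycle structure}

By (\ref{eq:Rj}), an even power of $\sigma$ sends exactly half of the vertices that it moves to out-neighbours. We now compare this with Lemma \ref{lem:square}.

\begin{proposition}
\label{prop:cycles}
\begin{itemize}
\item[i)] If $\eps=1$, then every cycle of $\sigma$ has even length.
\item[ii)] If $\eps=-1$ and an odd prime $p$ divides the order of $\sigma$, then $p\in\{3,5\}$ and $p$ divides the length of every cycle of $\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
i) An outlier is not an out-neighbour, so $|R|=\nu=0$. By (\ref{eq:Rj}), $\nu_j=0$ for all odd $j$.

ii) Let $g$ be a power of $\sigma$ of order $p$, and let $T\neq\emptyset$ be the set of vertices moved by $g$. For $1\leq i\leq p-1$, the permutation $g^i=g^{i(p+1)}$ is an even power of $\sigma$, and it moves exactly the vertices of $T$. By (\ref{eq:Rj}), there are $|T|/2$ vertices $v$ with $v\to g^i(v)$, and they all lie in $T$. Summing over $i$, we find that a vertex of $T$ has on average $(p-1)/2$ out-neighbours in its own cycle of $g$.

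By Lemma \ref{lem:square} i), it follows that $p\leq5$ and that, if $p=5$, every vertex of $T$ has exactly two such out-neighbours. If $p=3$, no $v\in T$ has two, since otherwise $v$ would reach each of $g(v)$ and $g^2(v)$ both in one step and in two steps, against $(*)$. So in this case every vertex of $T$ has exactly one. In both cases, for every $v\in T$ there is an $i$ with $v\to g^i(v)$.

Suppose that $T\neq V$. Since $G$ is strongly connected, there are $x\notin T$ and $v\in T$ with $x\to v$. Take $i$ with $v\to g^i(v)$. For every $l$ we then have the two walks
$$
x\to g^l(v)\qquad\text{and}\qquad x\to g^{l-i}(v)\to g^l(v).
$$
So $p\geq3$ vertices are reached twice from $x$, against $(*)$. Therefore $g$ has no fixed vertices, and each cycle of $\sigma$ is a union of cycles of $g$ of length $p$.
\end{proof}

\subsection{Reduction modulo a prime}

If a prime $p$ divides all the cycle lengths and $\zeta$ has order $p$, then $\A_1$ and $\A_\zeta$ have the same size, and by (\ref{eq:entries}) they are congruent modulo $\zeta-1$. This restricts the multiplicities in $W_1$. We begin with odd primes.

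\begin{proposition}
\label{prop:odd}
If an odd prime $p$ divides the length of every cycle of $\sigma$, then $|e_1|\leq1$.
\end{proposition}

\begin{proof}
We may assume that $e_1\neq0$, so that the two roots of $q_1(x)$ are integers. Let $\lambda$ be one of them and let $h$ be its multiplicity on $W_1^0$. Let $\zeta$ have order $p$, and put $m=m_1=m_\zeta$. Since $q_\zeta(x)=q_1(x)+\eps(\zeta-1)$, equation (\ref{eq:charzeta}) gives
$$
\det(\lambda\I-\A_\zeta)=\pm(\zeta-1)^{m/2}.
$$
The roots of $q_1(x)$ are distinct, so $\A$ is diagonalisable on $W_1^0$ and the integer matrix $\lambda\I-\A_1$ has nullity at least $h$. Hence there is an integer matrix $\UU$ of determinant $\pm1$ such that $h$ columns of $(\lambda\I-\A_1)\UU$ are zero. The same columns of $(\lambda\I-\A_\zeta)\UU$ are divisible by $\zeta-1$. Thus $(\zeta-1)^h$ divides $(\zeta-1)^{m/2}$ in $\mathbb Z[\zeta]$. As $\zeta-1$ has norm $p$, we get $h\leq m/2$.

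So both multiplicities are at most $m/2$. Their sum is $m-1$, and hence they differ by at most one.
\end{proof}

For the prime $2$ we allow self-repeats too.

\begin{proposition}
\label{prop:even}
Suppose that $F\neq V$ and that every cycle of $\sigma$ outside $F$ has even length. Then
$$
e_{-1}-e_1=\begin{cases}(-1)^d & \text{if } F=\emptyset,\\ -e' & \text{if } F\neq\emptyset.\end{cases}
$$
\end{proposition}

\begin{proof}
If the characteristic polynomial of an integer matrix is congruent to $x^a(x+1)^b$ modulo $2$, let us call $a-b$ the {\em balance} of the matrix. Since $r$ is even, $q_{\pm1}(x)\equiv x(x+1)\pmod 2$. By the choice of $c_{\pm1}$, the matrices $\A_1$ and $\A_{-1}$ have balances $(-1)^d+e_1$ and $e_{-1}$, whether or not $c_{\pm1}$ are integers. If $F=\emptyset$, then $\A_1\equiv\A_{-1}\pmod2$ by (\ref{eq:entries}), and the claim follows.

Let $F\neq\emptyset$. If $x\in F$ and $O$ is a cycle outside $F$, then $x$ has either $0$ or $|O|$ out-neighbours in $O$, an even number. Hence $d\equiv d'\pmod 2$, and modulo $2$ the matrix $\A_1$ is block triangular with diagonal blocks $\B$ and $\A_{-1}$. The balance of $\B$ is $(-1)^{d'}+e'$. Therefore $(-1)^d+e_1=(-1)^{d'}+e'+e_{-1}$, as required.
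\end{proof}

\section{Classification of the $(r,z,2;\pm1)$-graphs}

We can now prove the main results. We start with excess one.

\begin{theorem}
\label{thm:excess}
Every $(r,z,2;+1)$-graph is isomorphic to $G_{12}$.
\end{theorem}

\begin{proof}
Here $|R|=\nu=0$, so $r=2$ by Corollary \ref{cor:large}. Then $n=d(d+1)$, $c_1=1$ and $c_{-1}=-3$, and (\ref{eq:ce}) gives
$$
e_1=\frac n2-2d-1,\qquad e_{-1}=-\frac n6 .
$$
By Propositions \ref{prop:cycles} i) and \ref{prop:even}, $e_1-e_{-1}\leq1$, that is, $n\leq3(d+1)$. Hence $d=3$, and Proposition \ref{prop:unique} applies.
\end{proof}

\begin{theorem}
\label{thm:defect}
Every $(r,z,2;-1)$-graph without digons is isomorphic to $G_{10}$.
\end{theorem}

\begin{proof}
We have $F=\emptyset$. If the order of $\sigma$ is a power of $2$, then all its cycles have even length and Proposition \ref{prop:even} applies. Otherwise Propositions \ref{prop:cycles} ii) and \ref{prop:odd} apply. So one of the following holds:
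\begin{itemize}
\item[I)] $e_{-1}-e_1=(-1)^d$;
\item[II)] an odd prime divides all the cycle lengths, and $|e_1|\leq1$.
\end{itemize}
If $r>2$, then $e_{-1}=0$ by Corollary \ref{cor:large}, so $|e_1|\leq1$ in both cases. The same corollary gives $2d+1<c_1e_1\leq\sqrt{4r+1}$, which is absurd. Therefore $r=2$ and $n=(d-1)(d+2)$.

\medskip
{\em Case} I). By Corollary \ref{cor:two}, $2s=2d+1+3(-1)^d$. Hence
$$
(s,|R|)=\begin{cases}\big(d-1,\ (d-1)(d+1)\big) & \text{if $d$ is odd},\\ \big(d+2,\ (d+2)(d-2)\big) & \text{if $d$ is even}.\end{cases}
$$
By Lemma \ref{lem:square} ii), each vertex of $R$ has at least $d-2$ out-neighbours in $S$. Each vertex of $S$ has $d$ in-neighbours, so
\begin{equation}
\label{eq:count}
(d-2)|R|\leq ds .
\end{equation}
For odd $d$ this says that $(d-2)(d+1)\leq d$, which is false as $d\geq3$. For even $d$ it says that $(d-2)^2\leq d$, so $d=4$ and (\ref{eq:count}) is an equality.

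Equality has two consequences. First, $\sigma(v)$ and $\sigma^{-1}(v)$ are distinct out-neighbours of $v$ for every $v\in R$. They are then in-neighbours of $v$ as well, so they are the ends of the two edges at $v$. Thus no edge joins $R$ to $S$. Second, all the in-neighbours of a vertex of $S$ lie in $R$, so the edges at such a vertex do join $R$ to $S$. This contradiction excludes Case I).

\medskip
{\em Case} II). Every cycle of even length has at least $6$ vertices, so $e_{-1}\leq m_{-1}\leq n/6$. By Corollary \ref{cor:two},
$$
n-2d-1=e_{-1}-3e_1\leq\frac n6+3 .
$$
That is, $5(d-1)(d+2)\leq12(d+2)$. Hence $d=3$, and Proposition \ref{prop:unique} applies.
\end{proof}

It remains to deal with self-repeats. In the next statement, a Moore graph is a mixed graph without digons that attains the Moore bound. It is undirected if its directed degree is $0$.

\begin{theorem}
\label{thm:self}
The $(r,z,2;-1)$-graphs with at least one digon are, up to isomorphism,
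\begin{itemize}
\item those obtained from a Moore graph of diameter two, undirected degree $r+1$ and directed degree $z-1$ by replacing the edges of a perfect matching with digons, and
\item the graph $G'_{10}$, for $(r,z)=(2,1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $M(r+1,z-1,2)=M(r,z,2)-1$, the graphs of the first kind are exactly those with $F=V$. So let $\emptyset\neq F\neq V$. By Proposition \ref{prop:cycles} ii), the order of $\sigma$ is a power of $2$. Then Proposition \ref{prop:even} and its proof give
$$
e_1-e_{-1}=e',\qquad d-d'\geq2 .
$$

Suppose that $r>2$. By Corollary \ref{cor:large} we have $e_1=e'$, and $\gamma=|c_1|=\sqrt{4r+1}$ is an integer, so $\gamma\geq5$. If $r'=r+1$, then $c'=c_1$, and (\ref{eq:traceB}) gives $\nu-2d'=n-2d$. This means that $d'^2-d'=d^2-d$, which is impossible as $1\leq d'<d$. Hence $\gamma'=|c'|$ satisfies $1\leq\gamma'<\gamma$. Since $d'<\nu$, equation (\ref{eq:traceB}) and Corollary \ref{cor:large} yield
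$$
\nu>|\nu-2d'-1|=\gamma'|e_1|>\frac{\gamma'}{\gamma}\cdot\frac n2 .
$$
Now $r+1-r'=(\gamma^2-\gamma'^2)/4$ and $\gamma'(\gamma-\gamma')\geq\gamma-1\geq4$. So Lemma \ref{lem:S} gives
$$
s\geq\nu\,\frac{\gamma^2-\gamma'^2}{4}>\frac n2\cdot\frac{\gamma'(\gamma-\gamma')}{4}\cdot\frac{\gamma+\gamma'}{\gamma}>\frac n2 ,
$$
whereas $s=(n-\nu)/2$. Therefore $r=2$.

By Corollary \ref{cor:two}, $-3e'=2s+\nu-2d-1$. As $4r'-3$ is a square and $r'\leq3$, we have $r'\in\{1,3\}$. If $r'=3$, then $c'=-3$ and (\ref{eq:traceB}) gives $s=d-d'$, against Lemma \ref{lem:S}. Thus $r'=1$, $c'=1$ and $\nu=d'^2+d'$, and (\ref{eq:traceB}) gives
$$
s=d+2+d'-2d'^2 .
$$
The inequality $s\geq2(d-d')$ becomes $d-d'\leq2-2d'(d'-1)$. Hence $d'=1$ and $d=3$, so that $z=1$, $n=10$, $\nu=2$ and $s=4$.

We finally identify $G$. Write $F=\{x,y\}$. The edges at $x$ lead to two vertices $a,\sigma(a)$, and those at $y$ lead to two vertices $b,\sigma(b)$. By the proof of Lemma \ref{lem:S}, these four vertices form $S$. Let $u\neq x$ be the other vertex with $u\sim a$. The walk $x\to a\to u$ is the only one of length $\leq2$ from $x$ to $u$, so $u\notin F\cup S$, that is, $u\in R$. The automorphism $\sigma^2$ fixes $x$ and $a$, and hence fixes $u$. So $u\to\sigma(u)\to u$, and $u\sim\sigma(u)$ because $u$ is on no digon. Thus $x,a,u,\sigma(u),\sigma(a)$ is an undirected pentagon. The same argument applies to $y$, so the edges of $G$ form two disjoint pentagons.

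By $(*)$, no arc is a chord of a pentagon, so the arcs define a bijection from each pentagon to the other. From any vertex, exactly five walks of length $\leq2$ end in the other pentagon, and their ends must be distinct. Therefore both bijections send adjacent vertices to non-adjacent ones. Label the first pentagon cyclically by $x_0=x,x_1,\ldots,x_4$, and let the arcs be $(x_i,y_i)$ and $(y_i,x_{\phi(i)})$. Then $y_i\sim y_{i+2}$, and $\phi$ sends pairs with difference $\pm2$ to pairs with difference $\pm2$. So $\phi(i)=\pm i+\phi(0)$. Since $0$ is the only fixed point of $\phi$, we get $\phi(i)=-i$.
\end{proof}

For even $r$ the number $4r-3$ is not a square, so the Moore bound is not attained \cite{Bosak}. Theorems \ref{thm:excess} and \ref{thm:defect} therefore improve it on both sides.

\begin{corollary}
Let $r$ be even and $(r,z)\neq(2,1)$. A mixed graph without digons, of diameter two and with degrees at most $r$ and $z$, has at most $(r+z)^2+z-1$ vertices. A $2$-geodetic mixed graph with degrees at least $r$ and $z$ has at least $(r+z)^2+z+3$ vertices.
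\end{corollary}

For $k\geq3$ there is no $(r,z,k;+1)$-graph \cite{TE22}, and by \cite{Sh} the only $(r,z,k;-1)$-graphs without digons are the three $(1,1,3;-1)$-graphs of \cite{DFL18}. Combining this with our theorems gives the complete list.

\begin{corollary}
Over all $r,z\geq1$ and $k\geq2$, there are exactly four almost Moore mixed graphs without digons, all of order $10$, and there is exactly one mixed graph with excess one, of order $12$.
\end{corollary}

Table \ref{tab} summarises the classification.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & defect one & excess one\\
\hline
$k=2$ & only $G_{10}$ (Theorem \ref{thm:defect}) & only $G_{12}$ (Theorem \ref{thm:excess})\\
$k=3$ & three graphs \cite{DFL18,Sh} & none \cite{TE22}\\
$k\geq4$ & none \cite{Sh} & none \cite{TE22}\\
\hline
\end{tabular}
\caption{Mixed graphs without digons whose order differs from the Moore bound by one.}
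\label{tab}
\end{center}
\end{table}

\begin{thebibliography}{99}

\bibitem{BI} E. Bannai and T. Ito,
Regular graphs with excess one,
{\em Discrete Math.\/} 37: 147--158, 1981.

\bibitem{Bosak} J. Bos\'ak,
Partially directed Moore graphs,
{\em Math. Slovaca\/} 29: 181--196, 1979.

\bibitem{Brown} W.G. Brown,
On the non-existence of a type of regular graphs of girth 5,
{\em Canad. J. Math.\/} 19: 644--648, 1967.

\bibitem{revised} D. Buset, M. El Amiri, G. Erskine, M. Miller and H. P\'erez-Ros\'es,
A revised Moore bound for mixed graphs,
{\em Discrete Math.\/} 339: 2066--2069, 2016.

\bibitem{BLM} D. Buset, N. L\'opez and J.M. Miret,
The unique mixed almost Moore graph with parameters $k=2$, $r=2$ and $z=1$,
{\em J. Interconnection Networks\/} 17: 1741005, 2017.

\bibitem{Cameron} P.J. Cameron,
{\em Permutation Groups\/}, Cambridge University Press, 1999.

\bibitem{DFL18} C. Dalf\'o, M.A. Fiol and N. L\'opez,
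An improved upper bound for the order of mixed graphs,
{\em Discrete Math.\/} 341: 2872--2877, 2018.

\bibitem{DFL22} C. Dalf\'o, M.A. Fiol and N. L\'opez,
Almost Moore and the largest mixed graphs of diameters two and three,
arXiv:2206.02859, 2022.

\bibitem{EFH} P. Erd\H{o}s, S. Fajtlowicz and A.J. Hoffman,
Maximum degree in graphs of diameter 2,
{\em Networks\/} 10: 87--90, 1980.

\bibitem{FMMT} S. Filipovski, A. Messegu\'e, J.M. Miret and J. Tuite,
There are no excess one digraphs,
arXiv:2512.02827, 2025.

\bibitem{Gimbert} J. Gimbert,
Enumeration of almost Moore digraphs of diameter two,
{\em Discrete Math.\/} 231: 177--190, 2001.

\bibitem{Ishida} Y. Ishida,
No involutions in the missing Moore graph,
arXiv:2606.29183, 2026.

\bibitem{KK} J. Kaur and H. Kumar,
A proof of the cyclotomic conjecture and the non-existence of almost Moore digraphs,
arXiv:2608.08997, 2026.

\bibitem{LM} N. L\'opez and J.M. Miret,
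On mixed almost Moore graphs of diameter two,
{\em Electron. J. Combin.\/} 23(2) \#P2.3, 2016.

\bibitem{MMS} A. Messegu\'e, J.M. Miret and A.A. Sillasen,
On the nonexistence of almost Moore digraphs with self-repeats,
arXiv:2410.20226, 2024.

\bibitem{survey} M. Miller and J. \v{S}ir\'a\v{n},
Moore graphs and beyond: A survey of the degree/diameter problem,
{\em Electron. J. Combin.\/} DS14, second edition, 2013.

\bibitem{NMG} M.H. Nguyen, M. Miller and J. Gimbert,
On mixed Moore graphs,
{\em Discrete Math.\/} 307: 964--970, 2007.

\bibitem{Sh} E. Shallcross,
On the total regularity of almost mixed Moore graphs,
arXiv:2608.12425, 2026.

\bibitem{TE19} J. Tuite and G. Erskine,
On total regularity of mixed graphs with order close to the Moore bound,
{\em Graphs Combin.\/} 35: 1253--1272, 2019.

\bibitem{TE22} J. Tuite and G. Erskine,
On networks with order close to the Moore bound,
{\em Graphs Combin.\/} 38: 143, 2022.

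\end{thebibliography}
\end{document}
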